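\documentclass[10pt]{article}

\usepackage[a4paper,text={140mm,222mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titlespacing*{\section}{0pt}{1.6ex plus .4ex minus .2ex}{0.9ex}
\newtheoremstyle{note}{0.9ex}{0.9ex}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{note}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\large A short proof of the validity of the Behrens--Fisher solution}\\[1.2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
The Behrens--Fisher interval covers the difference of two normal means with
probability no smaller than its nominal level. \citet{Taraldsen26} derived this from a
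plug-in inequality for scaled sums of pivots. This note proves that inequality, in
its full generality, from a single comparison of quantiles. The total error is divided
by a weighted geometric mean of the observed scales, and one quantile of this ratio
gives a lower bound for every admissible threshold function. No auxiliary lemma is
needed, and there is no reduction to homogeneous thresholds. The same comparison shows
that the fiducial interval for a linear combination of two or more normal means is
strictly conservative at all levels and all variances.

\medskip\noindent
{\itshape Some key words}: Behrens--Fisher problem; Coverage probability; Fiducial
inference; Geometric mean; Peakedness; Quantile.

\section{Introduction}

The interval of \citet{Behrens29} and \citet{Fisher35} compares two normal means when
nothing is known about the variances. \citet{Robinson76} found by computation that it
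is conservative, and the simulations of \citet{WangLiu26} agree. The first proof, and
the only one known to me, is that of \citet{Taraldsen26}. It covers linear combinations
of $k$ means and proceeds through a general plug-in inequality, restated here as
Theorem~\ref{thm:main}. That proof first treats homogeneous threshold functions, by
normalizing the scale vector and passing to the limit along a minimizing sequence. It
then reduces the general case to this one, using a lemma which shows that the smallest
admissible threshold exists and is measurable and homogeneous.

The theorem, the concentration condition, Proposition~\ref{prop:normal} and the idea of
applying the condition given the observed scales all belong to Taraldsen. His argument
also bounds a homogeneous threshold below by a constant multiple of the geometric mean,
with a constant extracted from the threshold. The new step here is to take the constant
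from the distribution of one random variable, chosen without reference to the
threshold. The bound then holds for all admissible thresholds at once, and the
normalization, the minimizing sequence, the reduction and the lemma all become
unnecessary.

\section{The setting and the concentration condition}

The errors $X_1,\ldots,X_k$ are random elements of a separable Banach space with norm
$\lvert\cdot\rvert$, and the scale vector $S=(S_1,\ldots,S_k)$ is a random element of
$(0,\infty)^k$, independent of $X=(X_1,\ldots,X_k)$. Given $\varepsilon\in(0,1)$, call
a measurable function $d$ on $(0,\infty)^k$ an \emph{admissible threshold} if
\begin{equation}\label{eq:pointwise}
\pr\Big(\Big\lvert\sum_i s_i\frac{X_i}{S_i}\Big\rvert\le d(s)\Big)\ge1-\varepsilon
\qquad\text{for all } s\in(0,\infty)^k .
\end{equation}
Such a function is necessarily nonnegative. The \emph{plug-in inequality} is the
assertion that
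\begin{equation}\label{eq:plugin}
\pr\Big(\Big\lvert\sum_i X_i\Big\rvert\le d(S)\Big)\ge1-\varepsilon .
\end{equation}

For nonnegative weights $w_1,\ldots,w_k$ with sum one, a tilde denotes the weighted
geometric mean, so that $\tilde c=\prod_ic_i^{w_i}$. Following \citet{Taraldsen26}, say
that $X$ satisfies the \emph{concentration condition} with weights $w$ if
\begin{equation}\label{eq:conc}
\pr\Big(\tilde c\,\Big\lvert\sum_iX_i\Big\rvert\le t\Big)
\ge\pr\Big(\Big\lvert\sum_ic_iX_i\Big\rvert\le t\Big)
\qquad\text{for all } c\in(0,\infty)^k,\ t\ge0 .
\end{equation}
This is a comparison of peakedness in the sense of \citet{Birnbaum48}.

\begin{proposition}[\citealp{Taraldsen26}]\label{prop:normal}
Independent real errors $X_i\sim N(0,\sigma_i^2)$, $\sigma_i>0$, satisfy
\eqref{eq:conc} with $w_i=\sigma_i^2/\sigma^2$, where $\sigma^2=\sum_j\sigma_j^2$.
\end{proposition}

\begin{proof}
The variables $\tilde c\sum_iX_i$ and $\sum_ic_iX_i$ are normal with mean zero. Their
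variances are $\sigma^2\prod_i(c_i^2)^{w_i}$ and $\sigma^2\sum_iw_ic_i^2$, and a
geometric mean never exceeds the corresponding arithmetic mean.
\end{proof}

\section{The main result}

\begin{theorem}[\citealp{Taraldsen26}]\label{thm:main}
Suppose that $X$ and $S$ are independent and that $X$ satisfies \eqref{eq:conc} for
some weights $w$. Then, for each $\varepsilon\in(0,1)$, every measurable $d$ that
satisfies \eqref{eq:pointwise} also satisfies \eqref{eq:plugin}.
\end{theorem}

\begin{proof}
Put $Y=\lvert\sum_iX_i\rvert/\tilde S$, and let $q$ be its $(1-\varepsilon)$-quantile,
the least number with $\pr(Y\le q)\ge1-\varepsilon$.

Fix $s$. Conditionally on $S$, the law of $X$ is unchanged, and $c_i=s_i/S_i$ are
constants with $\tilde c=\tilde s/\tilde S$. Apply \eqref{eq:conc} with $t=d(s)$,
average over $S$ and use \eqref{eq:pointwise}:
\begin{equation}\label{eq:key}
\pr\big(\tilde s\,Y\le d(s)\big)
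\ge\pr\Big(\Big\lvert\sum_i s_i\frac{X_i}{S_i}\Big\rvert\le d(s)\Big)\ge1-\varepsilon .
\end{equation}
By the minimality of $q$, this forces $d(s)\ge q\tilde s$. Since $s$ was arbitrary,
$d(S)\ge q\tilde S$, and so
\[
\pr\Big(\Big\lvert\sum_iX_i\Big\rvert\le d(S)\Big)
\ge\pr\Big(\Big\lvert\sum_iX_i\Big\rvert\le q\tilde S\Big)
=\pr(Y\le q)\ge1-\varepsilon . \qedhere
\]
\end{proof}

One may not substitute $S$ for $s$ inside the probability in \eqref{eq:pointwise}, but
one may do so in the deterministic inequality $d(s)\ge q\tilde s$. The least number $q$
exists because a distribution function is right-continuous. Measurability of $d$ serves
only to make the event in \eqref{eq:plugin} measurable. The triangle inequality and the
symmetry of the norm play no part, so the proof also gives Taraldsen's extension to
nonnegative, measurable, positively homogeneous functions $\lvert\cdot\rvert$.

It remains to read off the statistical consequence. Take $k$ independent normal samples
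of sizes $n_i\ge2$, with means $\mu_i$ and positive variances, and let
$\theta=\sum_ia_i\mu_i$ with all $a_i\ne0$. Write $\hat\mu_i$ for the sample means,
$e_i$ for their usual estimated standard errors and $\hat\theta=\sum_ia_i\hat\mu_i$.
Then $X_i=a_i(\hat\mu_i-\mu_i)$ and $S_i=\lvert a_i\rvert e_i$ define independent
vectors $X$ and $S$, and the $X_i/S_i$ are independent Student variables with $n_i-1$
degrees of freedom. The fiducial interval is $\hat\theta\pm d(S)$, where
$d(s)\in(0,\infty)$ is the $(1-\varepsilon)$-quantile of
$\lvert\sum_is_iX_i/S_i\rvert$. This $d$ satisfies \eqref{eq:pointwise} by definition.
It is measurable, since $d(s)\le t$ exactly when
$\pr(\lvert\sum_is_iX_i/S_i\rvert\le t)\ge1-\varepsilon$, and this probability is
continuous in $s$.

\begin{corollary}\label{cor:bf}
The fiducial interval covers $\theta$ with probability at least $1-\varepsilon$. If
$k\ge2$, the probability exceeds $1-\varepsilon$, whatever the variances.
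\end{corollary}

\begin{proof}
Since $\hat\theta-\theta=\sum_iX_i$, the first claim follows from
Proposition~\ref{prop:normal} and Theorem~\ref{thm:main}. Let $k\ge2$ and fix $s$. As
$S$ has a density, the ratios $s_i/S_i$ are almost surely not all equal. The variance
comparison in the proof of Proposition~\ref{prop:normal} is then strict, and hence so
is the first inequality in \eqref{eq:key}. The law of $Y$ is continuous, so
$\pr(Y\le q)=1-\varepsilon$, and therefore $d(s)>q\tilde s$ for every $s$. Given $S$,
the normal variable $\sum_iX_i$ satisfies $q\tilde S<\lvert\sum_iX_i\rvert\le d(S)$
with positive probability. The coverage thus exceeds $\pr(Y\le q)$.
\end{proof}

\citet{Taraldsen26} remarks that strictness holds when the normalized threshold
$d(S/\tilde S)$ exceeds its infimum with positive probability; Corollary~\ref{cor:bf}
requires no such check. The proof also identifies the source of the excess coverage.
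For every sample, the fiducial interval contains the interval
$\hat\theta\pm q\tilde S$. The latter cannot be computed from the data, because $q$ and
$w$ depend on the unknown variances, but its coverage probability is exactly
$1-\varepsilon$.

\end{document}
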